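# TAIL EXPANSIONS OF EVERY ORDER FOR THE MAXIMUM OF A RANDOM WALK WITH NEGATIVE DRIFT AND HEAVY-TAILED INCREMENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbe, McCormick and Zhang expanded the tail of the maximum of a random walk with negative drift and regularly varying increments, the number of terms being limited by the number of moments. We remove this limit. For spread out increments with a moment of order greater than 1, we give an expansion to any polynomial accuracy. Our smoothness condition is necessary and sufficient for the tail of the maximum to be smooth to that accuracy. We also prove the earlier formula with two fewer derivatives and under a sharp moment condition, extend it to lognormal and Weibull tails, and find the first term beyond its range. Tails of power type lead to complete asymptotic series. An application to ruin probabilities is given.

**Keywords:** tail expansion, random walk, regular variation, Banach algebra, Spitzer's formula, ruin probability

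**1. Introduction.** The all-time maximum of a random walk with negative drift describes the stationary waiting time in a GI/G/1 queue, and its tail is the ruin probability in the renewal risk model; see Asmussen (2003). For heavy-tailed increments this tail is rarely known in closed form, and one looks for asymptotic expansions.

Let $X,X_1,X_2,\ldots$ be independent, with common distribution $F$ and finite negative mean $-a$. Put $S_0=0$ and $S_k=X_1+\cdots+X_k$, and let $W$ be the distribution of $\max_{k\ge0}S_k$. For a finite signed measure $\lambda$, write $\overline\lambda(x)=\lambda(x,\infty)$, and let $\Pi\lambda$ be its image under $x\mapsto x^+$. The unit mass at the origin is written $1$. Spitzer's (1956) formula states that
$$W=e^{\nu},\qquad \nu=\sum_{k\ge1}\frac1k\,(\Pi F^{\star k}-1),\tag{1.1}$$
where the series converges in total variation and the exponential is taken for convolution. If $\overline F$ is regularly varying of index $-\alpha<-1$, Veraverbeke's (1977) theorem gives
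$$\overline W(x)\sim G(x)=\frac1a\int_x^\infty\overline F(y)\,dy.\tag{1.2}$$

Second-order refinements were obtained by Omey and Willekens (1986) and Geluk (1996) for compound sums, by Borovkov (2002) for the maximum itself, and by Lin (2012) for the renewal risk model. Higher-order results for compound sums are in Barbe and McCormick (2004), Barbe, McCormick and Zhang (2006b) and Albrecher, Hipp and Kortschak (2010). Kortschak and Albrecher (2010) give an asymptotic series for Burr summands. Results on compound sums apply to $W$ when the ladder height distribution is known, as it is for Poisson arrivals.

For a general walk, the strongest higher-order result we know is that of Barbe, McCormick and Zhang (2006a). Let $\overline F$ be smoothly varying of index $-\alpha$ and order $\omega$, and let $\kappa$ be the supremum of the orders of the finite moments of $X^-$. They prove that
$$\overline W(x)=\sum_{0\le j<m}a_jG^{(j)}(x)+o\bigl(x^{2-m}\overline F(x)\bigr)\qquad\text{if } m<\omega\wedge\alpha\wedge\kappa,\tag{1.3}$$
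with coefficients expressed by ladder height moments. Thus the expansion stops when either tail runs out of moments. For infinite variance it says no more than (1.2).

We give an expansion which does not stop. It requires no regular variation, and the smoothness it needs is characterized exactly. We then determine the range of (1.3) and what lies beyond it.

The proofs use Banach algebras of measures, in the tradition of Chover, Ney and Wainger (1973), Grübel (1987) and Sgibnev (2002). Two devices come from renewal theory: dividing $1-F$ by a measure built from the exponential law, and expanding in powers of a measure of mass zero. See Grübel (1983) and, for the logarithm, Grübel (1986). The spectral radius argument in Lemma 2 is Brandenburg's (1975). Our main step is the construction of an algebra in which every measure of mass zero is nilpotent modulo negligible measures. It takes the place of the ring of truncated polynomials of Barbe and McCormick (2004).

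**2. Expansions.** Throughout, $F$ is **spread out**: some convolution power of $F$ has a nonzero absolutely continuous part. This is automatic if $\overline F$ is positive and ultimately continuously differentiable, and so under the assumptions of (1.3). A *rate* is a positive nonincreasing function $r$ on $[1,\infty)$. Asymptotic relations are at $+\infty$.

**Definition.** *A bounded function $h$ is smooth of order $N$ up to $o(r)$ if $h=f+o(r)$ for some $N$ times continuously differentiable $f$ with $f^{(N)}=o(r)$.*

Let $\eta$ be the signed measure with density $\overline F/a$ on $[0,\infty)$ and $-F/a$ on $(-\infty,0)$. Its mass is $-1$, and $\overline\eta=G$ on $[0,\infty)$. Define
$$\xi=F+\eta,\qquad \Lambda_n=\sum_{1\le k\le n}\frac1k\,\Pi\,\xi^{\star k},\qquad V_n=\sum_{0\le j\le n}\frac1{j!}\,\Lambda_n^{\star j}.$$
Thus $\overline V_n$ is a finite sum of iterated integrals of $F$, and $\overline V_1=G+\overline F$ on $[0,\infty)$. Write $\Delta h(x)=h(x+1)-h(x)$. Our main result is the following.

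**Theorem 1.** *Suppose that $E|X|^{1+\delta}<\infty$ for some $\delta$ in $(0,1]$. Let $r$ be a rate with $r(x)=O(r(2x))$. Let $N\ge2$ and $n$ be integers with $x^{-N}=O(r(x))$ and $n>N/\delta$. The following are equivalent:*

*(i) $\overline F$ is smooth of order $N-1$ up to $o(r)$;*

*(ii) $\overline W$ is smooth of order $N$ up to $o(r)$.*

*When they hold, the limits*
$$c_j=\lim_{s\downarrow0}\int y^je^{-sy}\,(\nu-\Lambda_n)(dy),\qquad 1\le j<N,$$
*exist and are finite, and*
$$\overline W=Q(\Delta)\overline V_n+o(r),\tag{2.1}$$
*where $Q$ is the Taylor polynomial of degree $N-1$ at $0$ of*
$$z\mapsto\exp\Bigl(\sum_{1\le j<N}\frac{c_j}{j!}\bigl(-\log(1+z)\bigr)^j\Bigr).$$
*The theorem remains true with $O(r)$ in place of $o(r)$, here and in the definition of smoothness.*

**Remark.** Call $\overline F$ *smoothly varying of index $-\alpha$ and order $k$* if it is ultimately $k$ times continuously differentiable and $(-1)^k\overline F^{(k)}$ is regularly varying of index $-\alpha-k$. Order $0$ means regular variation. By (3.3) below, order $m-2$ implies (i) with $r(x)=x^{2-m}\overline F(x)$ and any $N>\alpha+m-2$. Hence (2.1) has the accuracy of (1.3) **for every $m\ge2$, every $\alpha>1$ and every $\kappa>1$**, and needs only $m-2$ derivatives. Like the coefficients of (1.3), the constants $c_j$ depend on the whole of $F$.

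**Remark.** If $\overline W$ has an expansion with remainder $o(r)$ whose terms have $N$-th derivatives $o(x^{-N})$, then (ii) holds. This covers negative powers multiplied by logarithms. Condition (i) is therefore necessary for any such expansion.

To return to (1.3), we use the formalism of Barbe and McCormick (2004). Write $\mu_{\lambda,j}$ for the $j$-th moment of $\lambda$ and $\mathrm D$ for differentiation. The *Laplace character*
$$\mathsf L_{\lambda,k}=\sum_{0\le j\le k}\frac{(-1)^j}{j!}\mu_{\lambda,j}\mathrm D^j$$
is multiplicative in $\lambda$, products and inverses being taken modulo $\mathrm D^{k+1}$. As in Barbe, McCormick and Zhang (2006a), let $\mathsf S\mathrm D^0=0$, $\mathsf S\mathrm D^j=-\mathrm D^{j-1}$ and $\mathrm D^{-1}\overline F=-aG$. Then $\mathsf{SL}_{F,m}=a\mathsf L_{\eta,m-1}$. Put
$$G_m=\mathsf L_{W,m-1}(\mathsf{SL}_{F,m})^{-1}\mathrm D^{-1}\overline F=-\mathsf L_{W,m-1}\mathsf L_{\eta,m-1}^{-1}G,$$
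where $G'$ always means $-\overline F/a$. Let $F_\pm$ be the ladder height distributions and $p$ the mass of $F_+$. The identities $1-F=(1-F_+)\star(1-F_-)$ and $W\star(1-F_+)=1-p$ give
$$G_m=(1-p)(\mathrm{Id}-\mathsf L_{F_+,m-1})^{-2}(\mathsf{SL}_{F_-,m})^{-1}\mathrm D^{-1}\overline F.$$
This is exactly their sum in (1.3).

**Definition.** *A rate $r$ is controlled by $w:[0,\infty)\to[1,\infty)$ if $w$ is nondecreasing, $w(y+z)\le w(y)w(z)$, $\log w(y)=o(y)$, and for some $C$,*
$$r(x-y)\le Cr(x)w(y),\qquad x\ge4,\quad 0\le y\le3x/4.$$

**Theorem 2.** *Let $m\ge2$, and if $m>2$ let $\overline F$ be ultimately $m-2$ times continuously differentiable. Suppose that $(-1)^m\overline F^{(m-2)}\sim r$, where the rate $r$ is controlled by $w$, $r(x+1)\sim r(x)$ and $G(x)=O(x^{m-1}r(x))$. If $E|X|^mw(X^+)<\infty$, then $W$ has $m-1$ finite moments and*
$$\overline W=G_m+o(r).\tag{2.2}$$
*In particular, the expansion (1.3) holds as soon as $\overline F$ is smoothly varying of order $m-2$ and $E|X|^m<\infty$.*

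**Remark.** The last assertion is the case $w=1$. It uses only the derivatives and moments which occur in $G_m$, and allows $m=\alpha$ or $m=\kappa$. Lognormal tails are covered by $w(y)=(1+y)^c$ with $c$ large. Weibull tails $\exp(-x^\beta)$, $0<\beta<1$, are covered by $w(y)=\exp(cy^\beta)$ with $c<1$ close to $1$. The two-term expansion is known; see Borovkov (2002) and Lin (2012).

**Remark.** We do not treat distributions which are not spread out, and some restriction is needed. If $F$ lives on the integers, $\overline W$ and $\overline F$ are constant on $[k,k+1)$, while $G(k)-G(k+\frac12)=\overline F(k)/2a$. So (2.2) fails for $m=2$.

The next result identifies the term which appears when the moments run out.

**Theorem 3.** *Suppose that $P\{|X|>x\}$ is regularly varying of index $-\gamma<-1$ and that $\overline F(x)/P\{|X|>x\}\to q\in[0,1]$. Let $m$ be the largest integer with $E|X|^m<\infty$, and let $\overline F$ be smoothly varying of index $-\alpha$ and order $m-1$. Then*
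$$\overline W=G_m+\bigl(C_0+o(1)\bigr)GJ,$$
*where*
$$J(x)=\frac1a\int_0^\infty\frac{(y/x)^m}{1+y/x}P\{|X|>y\}\,dy$$
*and*
$$C_0=(-1)^{m-1}\frac{\Gamma(\alpha+\gamma-2)}{\Gamma(\alpha-1)\Gamma(\gamma)}\,(1-q+2q\cos\pi\gamma).$$

**Remark.** Integer values of $\gamma$ are allowed. We have $x^{m-1}J(x)\to0$ and $x^mJ(x)\to\infty$. So when $C_0\ne0$, no choice of coefficients extends (1.3) to $m+1$ terms, and the moment condition of Theorem 2 is sharp. When $C_0=0$, the theorem gives only a bound on the remainder. For $q=1$ and $1<\alpha<2$, it corresponds to the result of Omey and Willekens (1986) on compound sums.

For the usual parametric families, (2.1) becomes an asymptotic series.

**Definition.** *A function $h$ has a complete expansion if there are a set $\Sigma$ of positive exponents, possibly empty and finite in each bounded interval, and nonzero polynomials $p_s$, such that for every $A>0$,*
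$$h(x)=\sum_{s\in\Sigma,\ s\le A}x^{-s}p_s(\log x)+o(x^{-A}).$$

No differentiability is required. Pareto, Burr, Fréchet, Student and stable tails have complete expansions, as does any tail with all moments finite.

**Theorem 4.** *Suppose that $P\{X<-x\}$ has a complete expansion. Then $\overline W$ has a complete expansion if and only if $\overline F$ has one. In that case each exponent of $\overline W$ has the form*
$$j+(s_0-1)+\cdots+(s_k-1),$$
*where $j$ and $k$ are nonnegative integers, $s_0$ is an exponent of $\overline F$, and $s_1,\ldots,s_k$ are exponents of either tail of $F$. If neither tail involves logarithms and no number of this form, with $s_0$ taken from either tail, is an integer, then the expansion of $\overline W$ has no logarithms.*

There remain the boundary cases $\alpha=1$ and $\kappa=1$, where only the mean may be finite. Put $\epsilon(x)=E\bigl(|X|\min(1,|X|/x)\bigr)$, which tends to $0$.

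**Theorem 5.** *Let $n\ge1$, and let $\overline F$ be smoothly varying of index $-\alpha\le-1$ and order $n-1$. With no moment assumption beyond the mean,*
$$\overline W(x)=\overline V_n(x)+O\Bigl(\frac{G(x)}x\int_0^x\epsilon(y)^n\,dy\Bigr).$$

If $P\{|X|>x\}$ is regularly varying of index $-1$, then $\epsilon$ is slowly varying and this remainder is $O(G\epsilon^n)$.

**Application.** Consider the renewal risk model with generic claim $Y$, independent interclaim time $T$ and unit premium rate. Assume that $Y$ is spread out and $EY<ET<\infty$. The ruin probability with initial capital $x$ is $\overline W(x)$ for $X=Y-T$.

**Corollary.** *(i) If the tail of $Y$ is smoothly varying of order $m-2\ge0$ and $EY^m+ET^m<\infty$, the ruin probability is $G_m(x)+o(x^{2-m}P\{Y>x\})$.*

*(ii) If the tails of $Y$ and $T$ have complete expansions, so does the ruin probability.*

For instance, (ii) covers Pareto claims with Pareto or light-tailed interclaim times, however few moments they have beyond the mean.

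**3. Proof of the theorems.** Let $\mathcal M$ be the Banach algebra of finite complex measures on $\mathbb R$, with the total variation norm $\|\cdot\|$. From now on, convolution of measures is written as a product. For a bounded function $h$, put $\sigma\star h(x)=\int h(x-y)\sigma(dy)$, so that $\overline{\sigma\lambda}=\sigma\star\overline\lambda$. We write $\hat\lambda(\theta)=\int e^{i\theta y}\lambda(dy)$, and $C$ for constants which may change from line to line.

Let $K$ be the exponential distribution on $(-\infty,0]$ with mean $-a$, and let $B=1-K$. For a polynomial $R$ in $B$, we abbreviate $R\star h$ to $Rh$. Thus
$$Kh(x)=\int_0^\infty h(x+au)e^{-u}du,\qquad Bh=-a(Kh)'\quad\text{a.e.}$$
The value $Rh(x)$ depends only on $h$ on $[x,\infty)$. Hence $R$ preserves the relations $h=O(r)$ and $h=o(r)$. Since $1/\hat B=1+1/(ia\theta)$ and $\hat\eta=(\hat F-1)/(ia\theta)$, we have
$$1-F=B(1-\xi),\qquad \eta=K(\xi-1),\tag{3.1}$$
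and consequently
$$B\overline\xi=\overline F\quad\text{on }[0,\infty).\tag{3.2}$$

As $B$ has mass zero and first moment $a\neq0$, a polynomial in $B$ can be given any prescribed moments of orders $0,\ldots,k$. Moreover, if $h^{(k)}\sim cr$ for a rate with $r(x+1)\sim r(x)$, Taylor's formula and dominated convergence give
$$Rh=\mathsf L_{R,k}h+o(r).\tag{3.3}$$
In particular, $B^kh=O(r)$ and $B^jh=o(r)$ for $j>k$.

We shall truncate measures smoothly. Fix a nondecreasing $C^\infty$ function $\chi$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $t\ge1$, put $\chi_t(x)=\chi(x/t)$, and let $\lambda^t$ be the image of $\lambda(dy)\chi'(u)du$ under $(y,u)\mapsto y\wedge tu$. It has the same mass as $\lambda$, is carried by $(-\infty,2t]$, and has tail $(1-\chi_t)\overline\lambda$. Also, $\int f\,d|\lambda^t|\le\int f\,d|\lambda|$ whenever $f\ge0$ is nondecreasing on $[0,\infty)$. Telescoping $\lambda_1\cdots\lambda_k-\lambda_1^t\cdots\lambda_k^t$ gives
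$$\overline{\lambda_1\cdots\lambda_k}=\sum_{1\le i\le k}(\lambda_1^t\cdots\lambda_{i-1}^t\lambda_{i+1}\cdots\lambda_k)\star(\chi_t\overline\lambda_i)\quad\text{on }[2kt,\infty).\tag{3.4}$$
For $N\ge1$ and $x\ge1$, define a seminorm, nonincreasing in $x$, by
$$[\lambda]_{N,x}=\sup_{z\ge x}|B^N\overline\lambda(z)|+x^{-N}\sup_{z\ge x}|\overline\lambda(z)|.$$

**Lemma 1.** *(i) A bounded measurable $h$ is smooth of order $N$ up to $o(r)$ if and only if $B^Nh=o(r)$, and likewise for $O(r)$.*

*(ii) We can write $\chi_t\overline\lambda=u_0+u_1$, with $u_0$ and $u_1$ vanishing on $(-\infty,t]$ and*
$$\|u_0\|_\infty\le C[\lambda]_{N,t},\qquad\|u_1^{(j)}\|_\infty\le Ct^{N-j}[\lambda]_{N,t},\quad0\le j\le N.$$
*Moreover, $|B^N(\chi_t\overline\lambda)(x)|\le C[\lambda]_{N,x\vee t}$ for all real $x$.*

**Proof.** Choose polynomials $R_0,R_1$ in $K$ with $1=R_0B^N+R_1K^{N+1}$. Then $h=h_0+h_1$, where
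$$h_0=R_0B^Nh,\qquad h_1=R_1K^{N+1}h,\qquad h_1^{(N)}=(-a)^{-N}R_1KB^Nh.$$
This proves the "if" part of (i). Next, recall Landau's inequality,
$$\sup_{[x,\infty)}|f^{(j)}|\le C\Bigl(x^{-j}\sup_{[x,\infty)}|f|+x^{N-j}\sup_{[x,\infty)}|f^{(N)}|\Bigr).$$
If $h=f+o(r)$ with $f^{(N)}=o(r)$, the derivatives of $f$ up to order $N$ are thus ultimately bounded. Hence $B^Nf=(-aK)^Nf^{(N)}=o(r)$, which completes (i).

For (ii), take $h=\overline\lambda$. On $[x,\infty)$ we have $|h_0|\le C[\lambda]_{N,x}$ and, by Landau's inequality, $|h_1^{(j)}|\le Cx^{N-j}[\lambda]_{N,x}$. Set $u_i=\chi_th_i$. The derivatives of $\chi_t$ vanish outside $[t,2t]$. Leibniz's rule therefore gives the stated bounds, and also $|u_0(x)|+|u_1^{(N)}(x)|\le C[\lambda]_{N,x\vee t}$. Finally, $B^N(\chi_t\overline\lambda)=B^Nu_0+(-aK)^Nu_1^{(N)}$. ∎

Given a rate $r$ controlled by $w$ and a number $\delta\ge0$, put
$$\|\lambda\|_*=\int(1+|y|)^\delta w(y^+)\,|\lambda|(dy),\qquad\|\lambda\|_{\mathcal A}=\|\lambda\|_*+\sup_{x\ge1}\frac{[\lambda]_{N,x}}{r(x)}.$$
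Let $\mathcal A_N$ be the set of measures with $\|\lambda\|_{\mathcal A}<\infty$, and $\mathcal A_N^0$ the subset on which $[\lambda]_{N,x}=o(r(x))$. Both are Banach spaces, are stable under $\Pi$, and contain $K$ and all compactly supported measures.

**Lemma 2.** *The spaces $\mathcal A_N$ and $\mathcal A_N^0$ are algebras. If $\lambda$ belongs to one of them and $\psi$ is holomorphic near the spectrum of $\lambda$ in $\mathcal M$, then $\psi(\lambda)$ belongs to the same one.*

**Proof.** Let $z\ge x\ge4$ and $t=x/4$. By Lemma 1, for every real $y$,
$$\begin{aligned}|B^N(\chi_t\overline\lambda)(z-y)|+x^{-N}|(\chi_t\overline\lambda)(z-y)|&\le C[\lambda]_{N,(x-y^+)\vee t}\\&\le Cr(x)w(y^+)\sup_{u\ge t}\frac{[\lambda]_{N,u}}{r(u)}.\end{aligned}\tag{3.5}$$
The norm $\|\cdot\|_*$ is submultiplicative. So (3.4) with $k=2$ shows that both spaces are algebras, and that
$$\|\lambda\sigma\|_{\mathcal A}\le C\bigl(\|\lambda\|_{\mathcal A}\|\sigma\|_*+\|\lambda\|_*\|\sigma\|_{\mathcal A}\bigr).$$

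Apply this to the square of $\lambda^k$ and take $k$-th roots. The spectral radius of $\lambda$ is then seen to be at most $\|\lambda\|_*$. Hence every character $h$ of either algebra satisfies $|h(\lambda)|\le\|\lambda\|_*$. If $\lambda$ is carried by $[-A,A]$, then
$$|h(\lambda)|^k\le\|\lambda^k\|_*\le(1+kA)^\delta w(kA)\|\lambda\|^k,$$
so that $|h(\lambda)|\le\|\lambda\|$. Compactly supported measures are dense for both $\|\cdot\|_*$ and $\|\cdot\|$. Thus $h$ is the restriction of a character of $\mathcal M$. It follows that spectra in the algebra are the same as in $\mathcal M$, and the holomorphic functional calculus gives the result. ∎

**Lemma 3.** *The spectrum of $\xi$ in $\mathcal M$ does not meet $[1,\infty)$. The measure $\ell=-\log(1-\xi)$ satisfies $\Pi\ell=\nu$, and $W(1-\xi)$ is carried by $(-\infty,0]$.*

**Proof.** A character $h$ of $\mathcal M$ either vanishes on the ideal $L^1$ or has the form $\lambda\mapsto\hat\lambda(\theta)$. In the first case $|h(\xi)|=|h(F)|<1$, because $F$ is spread out. In the second case $\hat\xi(0)=0$, while for $\theta\ne0$,
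$$1-\hat\xi(\theta)=\bigl(1-\hat F(\theta)\bigr)\Bigl(1+\frac1{ia\theta}\Bigr).$$
Both factors have positive real part, so the product is not in $(-\infty,0]$. Thus the principal logarithm defines $\ell$, which has mass zero.

The measure $V=e^{\Pi\ell}$ has mass $1$ and is carried by $[0,\infty)$. The measure $V(1-\xi)=e^{\Pi\ell-\ell}$ is carried by $(-\infty,0]$. By (3.1), so is $V(1-F)$, which has mass zero. Hence $V=\Pi(VF)$.

Iterating this Lindley equation shows that $V$ is the integral, with respect to $V(dy)$, of the law of $\max(S_0,\ldots,S_{k-1},y+S_k)$. Letting $k\to\infty$ gives $V=W$. By (1.1), the Fourier transform of $\Pi\ell-\nu$ takes its values in $2\pi i\mathbb Z$. It is continuous and vanishes at $0$, so $\Pi\ell=\nu$. ∎

By Lemmas 2 and 3, whenever $\xi$ belongs to one of our algebras, so do $\eta$, $\ell$, $\nu$, $\Lambda_n$ and $W$. We next give two conditions for divisibility by powers of $B$.

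**Lemma 4.** *(i) Suppose that $\int(1+|y|)^kw(y^+)\,d|\sigma|<\infty$ and $\mu_{\sigma,j}=0$ for $0\le j<k$. Then $\sigma=B^k\sigma'$ with $\int w(y^+)\,d|\sigma'|<\infty$. If also $\mu_{\sigma,k}=0$, then $\sigma'$ has mass zero.*

*(ii) Let $w=1$, $0<\delta\le1$ and $n\delta>N$. If $\lambda_1,\ldots,\lambda_n$ have mass zero and finite norms $\|\lambda_i\|_*$, then $\lambda_1\cdots\lambda_n=B^N\sigma$ with $\|\sigma\|\le C\prod_i\|\lambda_i\|_*$.*

**Proof.** (i) For $k\ge1$, the function $\overline\sigma$ is integrable, with Fourier transform $\hat\sigma/(i\theta)$. So $\sigma=B\sigma_1$ with $\sigma_1=\sigma+a^{-1}\overline\sigma(y)dy$. By Fubini's theorem, $\sigma_1$ satisfies the integrability condition with $k-1$, and
$$\mu_{\sigma_1,j}=\mu_{\sigma,j}+\frac{\mu_{\sigma,j+1}}{a(j+1)}.$$
Induction concludes.

(ii) Let $g_s$ be the centered normal density of variance $s$, and let $\lambda=\lambda_1\cdots\lambda_n$. Since $\lambda_i$ has mass zero,
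$$\|\lambda_i\star g_s\|_1\le\int\|g_s(\cdot-y)-g_s\|_1\,|\lambda_i|(dy)\le Cs^{-\delta/2}\|\lambda_i\|_*.$$
Writing $g_s^{(j)}=g_{s/2n}^{\star n}\star g_{s/2}^{(j)}$, we obtain
$$\|\lambda\star g_s^{(j)}\|_1\le Cs^{-j/2}\min(1,s^{-n\delta/2})\prod_i\|\lambda_i\|_*.$$
Thus $\int_0^\infty s^{j-1}\lambda\star g_s^{(j)}\,ds$ converges in $L^1$ for $1\le j\le N$. Its Fourier transform at $\theta\neq0$ is $2^j(j-1)!\,\hat\lambda(\theta)/(i\theta)^j$. Expanding $\hat B^{-N}=(1+1/(ia\theta))^N$ gives the result. ∎

In the next lemma and in the proof of Theorem 1, we take $w=1$, and $r,N,\delta,n$ as in that theorem. Let $\mathcal N$ be the space of measures $\lambda$ in $B^N\mathcal M$ with $\overline\lambda=o(r)$. These are the negligible measures.

**Lemma 5.** *We have $\mathcal A_N^0\mathcal N\subset\mathcal N$. Any product of $n+1$ elements of $\mathcal A_N^0$ of mass zero lies in $\mathcal N$.*

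**Proof.** Let $\sigma\in\mathcal A_N^0$ and $\lambda=B^N\lambda'\in\mathcal N$. With $t=x/4$, formula (3.4) reads
$$\overline{\sigma\lambda}(x)=\lambda'\star B^N(\chi_t\overline\sigma)(x)+\sigma^t\star(\chi_t\overline\lambda)(x).$$
Both terms are $o(r(t))$, the first by Lemma 1. Since $r(t)=O(r(x))$, the first claim follows.

A product of $n+1$ elements of mass zero lies in $B^N\mathcal M$ by Lemma 4. Apply (3.4) with $t=x/(2n+2)$. In each term, $\chi_t\overline\lambda_i$ is convolved with $n$ measures of mass zero whose norms $\|\cdot\|_*$ are bounded in $t$. By Lemmas 4 and 1, that term is at most $C\|B^N(\chi_t\overline\lambda_i)\|_\infty=o(r(x))$. ∎

**Proof of Theorem 1.** The proof has three steps.

*Step 1. The equivalence.* Since $x^{-N}=O(r)$, a measure with $\|\lambda\|_*<\infty$ lies in $\mathcal A_N^0$ exactly when $B^N\overline\lambda=o(r)$. In this step we use the algebra with $\delta=0$. By Lemma 1 and (3.2), condition (i) means $\xi\in\mathcal A_N^0$, and (ii) means $W\in\mathcal A_N^0$. We have seen that the first implies the second.

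Conversely, $W=e^\nu$ is invertible in $\mathcal M$. So (ii) and Lemma 2 give $W^{-1}\in\mathcal A_N^0$. The measure $W(1-\xi)$ is carried by $(-\infty,0]$ and hence lies in $\mathcal A_N^0$. Therefore $\xi$ does too.

*Step 2. The remainder in Spitzer's measure.* Assume (i) and return to the given $\delta$. The moment assumption gives $\|\xi\|_*<\infty$, so $\xi\in\mathcal A_N^0$. For a function $\psi$ holomorphic off $[1,\infty)$,
$$\ell-\sum_{1\le k\le n}\frac{\xi^k}k=\xi^{n+1}\psi(\xi).$$
By Lemmas 2 and 5, this measure lies in $\mathcal N$. Write it $B^N\sigma$, let $\sigma_+$ be the restriction of $\sigma$ to $(0,\infty)$, and put
$$\rho=\nu-\Lambda_n=\Pi(B^N\sigma),\qquad\rho'=B^N\sigma_+,\qquad\tau=\rho-\rho'.$$

Because $B$ is carried by $(-\infty,0]$, the measures $\rho$, $\rho'$ and $B^N\sigma$ agree on $(0,\infty)$. So $\rho'\in\mathcal N$, and $\tau$ is carried by $(-\infty,0]$ and has mass zero. For $y>0$,
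$$|\tau|(-\infty,-y)\le\|\sigma\|\,|B^N|(-\infty,-y),$$
which decays exponentially. Thus $\tau$, and with it $\rho'$, lies in $\mathcal A_N^0$.

For $0<s<1/a$,
$$\int e^{-sy}\rho(dy)=\int e^{-sy}\tau(dy)+\Bigl(\frac{-as}{1-as}\Bigr)^N\int e^{-sy}\sigma_+(dy).$$
The $i$-th derivative of the last integral is $O(s^{-i})$ as $s\downarrow0$. Differentiating $j<N$ times and letting $s\downarrow0$, we find that $c_j$ exists and equals $\mu_{\tau,j}$.

*Step 3. Conclusion.* We have $W=e^\tau e^{\Lambda_n}e^{\rho'}$. By Lemma 5, both $e^{\rho'}-1$ and $e^{\Lambda_n}-V_n$ lie in $\mathcal N$.

The operator $\Delta$ is convolution with a measure on $\{-1,0\}$ whose Laplace transform is $e^s-1$. By the definition of $Q$, the measures $e^\tau$ and $Q(\Delta)$ therefore have the same moments of order less than $N$. Both are carried by $(-\infty,0]$ and have all moments finite. By Lemma 4(i), their difference lies in $\mathcal N$.

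Lemma 5 now gives $W-Q(\Delta)V_n\in\mathcal N$, which proves (2.1). For the $O(r)$ version, replace $\mathcal A_N^0$ by $\mathcal A_N$ and $o$ by $O$ throughout. ∎

For Theorems 2 and 3, observe that $W\eta$ is carried by $(-\infty,0]$, by (3.1) and Lemma 3. Hence (3.4) gives
$$\eta\star(\chi_t\overline W)+W^t\star(\chi_tG)=0\quad\text{on }[4t,\infty).\tag{3.6}$$
Also, by the definition of $W^t$, if $|h(x-y)|\le Aw(y^+)$ for all $y$, then
$$|(W-W^t)\star h(x)|\le2A\int_{(t,\infty)}w\,dW.\tag{3.7}$$
From now on $t=x/4$, unless stated otherwise.

**Lemma 6.** *Let $\lambda\in\mathcal A_N\cap\mathcal A_{N+1}^0$. If $\sigma$ has mass zero and $\int w(y^+)\,d|\sigma|<\infty$, then $\sigma\star B^N(\chi_t\overline\lambda)(x)=o(r(x))$.*

**Proof.** By (3.5), this quantity is at most $Cr(x)\int w(y^+)\,d|\sigma|$. By approximation, we may therefore assume that $\sigma$ has compact support. Then $\sigma=B\sigma'$ as in Lemma 4(i), and (3.5) with $N+1$ in place of $N$ concludes. ∎

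**Proof of Theorem 2.** Take $N=\delta=m-1$. The moment assumption gives $\|\xi\|_*<\infty$. Since $\overline F(x)\le aG(x-1)$, we have $\overline\xi=O(x^Nr)$. By (3.2) and (3.3), $\xi\in\mathcal A_N\cap\mathcal A_{N+1}^0$. The same then holds for $\eta$ and $W$. In particular, $W$ has $N$ moments.

Let $R_\eta$ and $R_W$ be polynomials in $B$ with the same moments as $\eta$ and $W$ up to order $N$. Lemmas 4(i) and 6 give
$$\eta\star(\chi_t\overline W)(x)=R_\eta\overline W(x)+o(r(x)),\qquad W\star(\chi_tG)(x)=R_WG(x)+o(r(x)).$$
In the second relation $W$ may be replaced by $W^t$. Indeed, by (3.5), the bound (3.7) applies with $A=Cx^Nr(x)$, and $\int_{(t,\infty)}w\,dW=o(t^{-N})$. So (3.6) yields
$$R_\eta\overline W+R_WG=o(r).$$

Let $R'$ be a polynomial inverse of $R_\eta$ modulo $B^{N+1}$. As $B^{N+1}\overline W=o(r)$, we obtain $\overline W=-R'R_WG+o(r)$. By (3.3), this is (2.2). ∎

For a bounded function $\phi$, put $\tilde\phi(z)=\int\phi(z\wedge\frac u4)\chi'(u)\,du$. Then $\tilde\phi=\phi$ on $(-\infty,\frac14]$, and for Lipschitz $\phi$,
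$$\int\phi(y/x)\lambda^t(dy)=\int\tilde\phi(y/x)\lambda(dy),\qquad\tilde\phi'(z)=\bigl(1-\chi(4z)\bigr)\phi'(z).\tag{3.8}$$

**Proof of Theorem 3.** Put $b=\alpha-1$ and $c=\gamma-1$, so that $0<c\le b$ and $m-1\le c\le m$. Take $w=1$, $\delta=m-1$ and $r(x)=x^{-m}G(x)$. As in the previous proof, $\xi$, $\eta$ and $W$ lie in $\mathcal A_m\cap\mathcal A_{m+1}^0$. The function $J$ is nonincreasing and $x^mJ(x)$ increases to infinity, so $r=o(GJ)$.

*Step 1. The measure $Z=W-\eta$ lies in $\mathcal A_m^0$.* Apply $B^m$ to (3.6). Use (3.7), and then Lemma 6 with the measures $\eta+1$ and $W-1$. This gives $-B^m\overline W+B^mG=o(r)$. Moreover, $\overline Z=o(G)$ by (1.2).

*Step 2. A limit for truncated moments.* Let $H(x)=a^{-1}\int_x^\infty P\{|X|>y\}dy$. Let $\sigma$ be one of three positive measures on $[0,\infty)$: $W$, the positive part of $\eta$, or the reflection of the negative part of $\eta$. Then $\overline\sigma=(q_\sigma+o(1))H$, with $q_\sigma$ equal to $q$, $q$ and $1-q$ respectively.

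Put $k(z)=z^m/(1+z)$. We claim that for $\psi$ continuous on $[0,\infty]$,
$$\frac1{J(x)}\int(\psi k)(y/x)\,\sigma(dy)\longrightarrow q_\sigma\int\psi\,d\beta.\tag{3.9}$$
Here $\beta$ is the unit mass at $0$ if $c=m$, and at $\infty$ if $c=m-1$. Otherwise it has density
$$\frac{\sin\pi(m-c)}\pi\,\frac{z^{m-c-1}}{1+z}.$$

Indeed, $\int k(y/x)\sigma(dy)=\int_0^\infty k'(z)\overline\sigma(xz)dz$, and $J(x)$ is the same expression with $H$ in place of $\overline\sigma$. A bounded range of $xz$ contributes $O(x^{-m})=o(J)$. So (3.9) holds for $\psi=1$.

For general $\psi$ we use Karamata's theorem (Bingham, Goldie and Teugels, 1989, §§1.5–1.6). If $c$ is an integer, then $H=o(J)$, and a contribution $O(H)$ comes from the range $y>\varepsilon x$ when $c=m$, and from the range $y<x/\varepsilon$ when $c=m-1$. If $c$ is not an integer, then $J\sim c\pi H/\sin\pi(m-c)$, and the ranges $y<\varepsilon x$ and $y>x/\varepsilon$ contribute multiples of $H$ which are small with $\varepsilon$. On $(0,\infty)$, the measure $\sigma(x\,dz)/H(x)$ converges vaguely to $q_\sigma cz^{-c-1}dz$. This proves (3.9).

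*Step 3. The expansion.* Let $R_\eta$ be a polynomial in $B$ with the moments of $\eta$ up to order $m-1$. Split $\chi_t\overline Z=u_0+u_1$ as in Lemma 1, with $N=m$. The error in Taylor's formula of degree $m-1$ for $u_1(x-y)$ is at most $C[Z]_{m,t}\min(|y|^m,t|y|^{m-1})$. By Step 1,
$$|(\eta-R_\eta)\star(\chi_t\overline Z)(x)|\le C[Z]_{m,t}\bigl(1+x^mJ(x)\bigr)=o(GJ).$$
So (3.6) becomes
$$R_\eta\overline Z(x)+G(x)\int\phi_x(y/x)\,(\eta+W^t)(dy)=o(GJ),$$
where $\phi_x(z)=\chi(4-4z)G(x-xz)/G(x)$. By the uniform convergence theorem for regularly varying functions, $\phi_x$ converges to
$$\phi(z)=\chi(4-4z)(1-z)^{-b},$$
uniformly on $\mathbb R$, together with its derivatives up to order $m$.

For $f$ on $[0,\infty)$, put
$$\psi_f(z)=\frac1{k(z)}\Bigl(f(z)-\sum_{j<m}f^{(j)}(0)\frac{z^j}{j!}\Bigr),\qquad\Phi(f)=\int\psi_f\,d\beta.$$
Then $\|\psi_f\|_\infty\le C\max_{j\le m}\|f^{(j)}\|_\infty$. Moreover, $\psi_f$ is continuous on $[0,\infty]$ when $f$ is $\phi$, $\tilde\phi$, or $\check\phi(z)=(1+z)^{-b}$. By (3.8) and (3.9),
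$$R_\eta\overline Z+(\mathsf L_{\eta,m-1}+\mathsf L_{W,m-1})G+C_1GJ=o(GJ),$$
where
$$C_1=q\,\Phi(\phi+\tilde\phi)-(1-q)\Phi(\check\phi).$$
Apply a polynomial inverse of $R_\eta$ modulo $B^m$, which has mass $-1$. Using Step 1 and (3.3), we get $\overline W=G_m+(C_1+o(1))GJ$.

*Step 4. The constant.* If $c=m$, then $\Phi(f)=f^{(m)}(0)/m!$. If $c=m-1$, then $m\ge2$ and $\Phi(f)=-f^{(m-1)}(0)/(m-1)!$. In both cases, differentiating $(1\mp z)^{-b}$ gives $C_1=C_0$.

Otherwise, an integration by parts gives
$$\Phi(f)=\frac{(-1)^{m-1}}{\Gamma(1+c)\Gamma(1-c)}\,I(f),\qquad I(f)=\text{f.p.}\int_0^\infty f'(z)z^{-c}\,dz,$$
where the finite part is the analytic continuation in $c$. The beta integral yields
$$I(\check\phi)=-\frac{\Gamma(1-c)\Gamma(b+c)}{\Gamma(b)}.$$

If $q>0$, then $b=c$, and $I(\phi+\tilde\phi)$ is meromorphic in this common value. We compute it for $c<-1$. Let $h(z)=z_+^{-c}$ and $h_0(z)=(1-\chi(4z))h(z)$, so that $\phi(z)=(h-h_0)(1-z)$. By (3.8), and because $h_0\star h_0$ vanishes on $[1,\infty)$,
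$$I(\phi+\tilde\phi)=-\bigl((h-h_0)\star(h+h_0)\bigr)'(1)=-(h\star h)'(1)=-\frac{\Gamma(1-c)^2}{\Gamma(1-2c)}.$$
By the reflection formula, this equals $2\cos(\pi\gamma)\Gamma(1-c)\Gamma(2c)/\Gamma(c)$. Hence $C_1=C_0$. ∎

Let $\mathcal P$ be the space of finite measures $\lambda$ for which both $\lambda(x,\infty)$ and $\lambda(-\infty,-x)$ have complete expansions. The next proof uses a standard moment expansion; compare Estrada and Kanwal (1994).

**Lemma 7.** *The space $\mathcal P$ is stable under convolution. Each exponent of a tail of $\lambda\sigma$ is an exponent of the same tail of one factor, plus either a nonnegative integer or an exponent of either tail of the other factor. No logarithm appears if the factors have neither logarithms nor integer exponents.*

**Proof.** By symmetry, consider the right tail and use (3.4) with $k=2$. Up to $o(x^{-A})$, uniformly in $y$, the function $(\chi_t\overline\lambda)(x-y)$ is a linear combination of terms $x^{-s}(\log x)^l\phi(y/x)$, where
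$$\phi(z)=\chi(4-4z)(1-z)^{-s}\log^i(1-z).$$
The same is true for $\sigma$. The functions $\phi'$ and $\tilde\phi'$ are smooth, bounded and integrable. Also,
$$\int\phi(y/x)\sigma(dy)=\phi(0)\sigma(\mathbb R)+\int_0^\infty\phi'(z)\sigma(xz,\infty)dz-\int_0^\infty\phi'(-z)\sigma(-\infty,-xz)dz.$$
In view of (3.8), it suffices to expand $\int_0^\infty\psi(z)h(xz)dz$, for $\psi$ smooth, bounded and integrable, and $h$ bounded with a complete expansion.

For a positive integer $A$, write
$$h(y)=h_0(y)+\sum_{s\le A+2}y^{-s}p_s(\log y)\mathbf 1\{y>1\},\qquad h_0(y)=O\bigl((1+y)^{-A-2}\bigr).$$
Taylor's formula for $\psi$ shows that $h_0$ contributes a polynomial in $1/x$, plus $O(x^{-A-1})$. The term of exponent $s$ contributes
$$x^{-s}\int_{1/x}^\infty\psi(z)z^{-s}p_s(\log xz)\,dz.$$
On $[0,1]$, subtract from $\psi$ its Taylor polynomial of degree $A+2$. What remains gives $x^{-s}$ times a polynomial in $\log x$ of degree at most that of $p_s$, plus $o(x^{-A})$.

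Each subtracted monomial $z^j$ gives $x^{-j-1}\int_1^xy^{j-s}p_s(\log y)dy$. This is a multiple of $x^{-j-1}$, plus $x^{-s}$ times a polynomial in $\log x$. The degree of that polynomial exceeds the degree of $p_s$ only if $s=j+1$. ∎

**Proof of Theorem 4.** Suppose that $\overline F$ has a complete expansion. As the mean is finite, all exponents of $F$ exceed $1$. So $E|X|^{1+\delta}<\infty$ for some $\delta>0$, and termwise integration shows that $\xi\in\mathcal P$.

Condition (i) of Theorem 1 holds with $r(x)=x^{-A}$ and $N>A+1$, taking for $f$ a partial sum of the expansion. By Lemma 7, $Q(\Delta)V_n\in\mathcal P$, with exponents and logarithms as stated. Since $A$ is arbitrary and expansions are unique, $\overline W$ has the asserted expansion.

Conversely, suppose that $W\in\mathcal P$. Then $W\in\mathcal A_N^0$ for the same $r$ and $N$ and some $\delta$ in $(0,1]$. By Lemmas 2 and 5, for $n>N/\delta$,
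$$W^{-1}-\sum_{0\le k\le n}(1-W)^k=(1-W)^{n+1}W^{-1}\in\mathcal N.$$
Since $W^{-1}=e^{-\nu}$ is carried by $[0,\infty)$, Lemma 7 shows that $W^{-1}\in\mathcal P$.

The measure $W(1-F)$ is carried by $(-\infty,0]$. On $(-\infty,0)$ it agrees with $-WF_0$, where $F_0\in\mathcal P$ is the restriction of $F$ to $(-\infty,0]$. Hence $W(1-F)\in\mathcal P$. Multiplying by $W^{-1}$ gives $F\in\mathcal P$. ∎

**Proof of the Corollary.** Let $L$ be the distribution of $Y$, so that $\overline F(x)=E\overline L(x+T)$. In case (i), dominated convergence gives $\overline F^{(m-2)}\sim\overline L^{(m-2)}$, and Theorem 2 applies. In case (ii), $F\in\mathcal P$ by Lemma 7, and Theorem 4 applies. ∎

**Proof of Theorem 5.** Take $w=1$, $\delta=0$ and $r(x)=x^{-n}G(x)$. The function $G$ is regularly varying and $x\overline F(x)=O(G(x))$. So (3.2) and (3.3) give $\xi\in\mathcal A_n$. For $t\ge1$, put
$$e_t(\lambda)=\int\min\Bigl(1,\frac{1+|y|}t\Bigr)|\lambda|(dy).$$
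Note that $\epsilon(t)$ is nonincreasing and $t\epsilon(t)$ is nondecreasing. In particular, $1/t=O(\epsilon(t))$, and so $e_t(\xi)=O(\epsilon(t))$. Neither $\Pi$ nor truncation increases $e_t$, and
$$e_t(\lambda\sigma)\le e_t(\lambda)\|\sigma\|+\|\lambda\|e_t(\sigma).$$
Hence $e_t(\Lambda_n)=O(\epsilon(t))$ as well.

Let $\sigma\in\mathcal A_n$, and split $\chi_t\overline\sigma=u_0+u_1$ as in Lemma 1. Then $\|u_0\|_\infty\le Ct^{-n}G(t)$. The iterated difference of $u_1$ with steps $y_1,\ldots,y_n$ is at most $CG(t)\prod_i\min(1,|y_i|/t)$. Therefore, for measures $\lambda_i$ of mass zero,
$$\|(\lambda_1\cdots\lambda_n)\star(\chi_t\overline\sigma)\|_\infty\le CG(t)\prod_ie_t(\lambda_i).$$
Now use (3.4) with $t=x/(2n+4)$. It shows that the tails of $\xi^{n+1}\sigma$ and $\Lambda_n^{n+1}\sigma$ are $O(G\epsilon^n)$. By Lemmas 2 and 3, so are the tails of $\rho=\nu-\Lambda_n$ and of $e^{\Lambda_n}-V_n$.

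Finally, $W-e^{\Lambda_n}=e^{\Lambda_n}(e^\rho-1)=\sigma\rho$ for some $\sigma\in\mathcal A_n$. The measure $\rho$ has mass zero and is carried by $[0,\infty)$. So with $t=x/4$, formula (3.4) gives
$$\overline{\sigma\rho}(x)=\sigma^t\star(\chi_t\overline\rho)(x)+\rho\star u_0(x)-\int_0^xu_1'(x-y)\overline\rho(y)\,dy.$$
The first two terms are $O(G\epsilon^n)$. The third is at most $Cx^{-1}G(x)\int_0^x\epsilon^n$. As $\epsilon$ is nonincreasing, this last bound dominates the others. ∎

**References**

H. Albrecher, C. Hipp, D. Kortschak (2010). Higher-order expansions for compound distributions and ruin probabilities with subexponential claims, *Scand. Actuar. J.*, 2010, 105–135.

S. Asmussen (2003). *Applied Probability and Queues*, 2nd ed., Springer.

Ph. Barbe, W.P. McCormick (2004). Asymptotic expansions for infinite weighted convolutions of heavy tail distributions and applications, arXiv:math/0412537.

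Ph. Barbe, W.P. McCormick, C. Zhang (2006a). Tail expansions for the distribution of the maximum of a random walk with negative drift and regularly varying increments, arXiv:math/0604377.

Ph. Barbe, W.P. McCormick, C. Zhang (2006b). Asymptotic expansions for distributions of compound sums of light subexponential random variables, arXiv:math/0604378.

N.H. Bingham, C.M. Goldie, J.L. Teugels (1989). *Regular Variation*, Cambridge University Press.

A.A. Borovkov (2002). On subexponential distributions and asymptotics of the distribution of the maximum of sequential sums, *Siberian Math. J.*, 43, 995–1022.

L.H. Brandenburg (1975). On identifying the maximal ideals in Banach algebras, *J. Math. Anal. Appl.*, 50, 489–510.

J. Chover, P. Ney, S. Wainger (1973). Functions of probability measures, *J. Analyse Math.*, 26, 255–302.

R. Estrada, R.P. Kanwal (1994). *Asymptotic Analysis: A Distributional Approach*, Birkhäuser.

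J.L. Geluk (1996). Tails of subordinated laws: the regularly varying case, *Stoch. Proc. Appl.*, 61, 147–161.

R. Grübel (1983). Functions of discrete probability measures: rates of convergence in the renewal theorem, *Z. Wahrsch. verw. Geb.*, 64, 341–357.

R. Grübel (1986). On harmonic renewal measures, *Probab. Theory Related Fields*, 71, 393–404.

R. Grübel (1987). On subordinated distributions and generalized renewal measures, *Ann. Probab.*, 15, 394–415.

D. Kortschak, H. Albrecher (2010). An asymptotic expansion for the tail of compound sums of Burr distributed random variables, *Statist. Probab. Lett.*, 80, 612–620.

J. Lin (2012). Second order asymptotics for ruin probabilities in a renewal risk model with heavy-tailed claims, *Insurance Math. Econom.*, 51, 422–429.

E. Omey, E. Willekens (1986). Second order behaviour of the tail of a subordinated probability distribution, *Stoch. Proc. Appl.*, 21, 339–353.

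M.S. Sgibnev (2002). Stone's decomposition of the renewal measure via Banach-algebraic techniques, *Proc. Amer. Math. Soc.*, 130, 2425–2430.

F. Spitzer (1956). A combinatorial lemma and its application to probability theory, *Trans. Amer. Math. Soc.*, 82, 323–339.

N. Veraverbeke (1977). Asymptotic behaviour of Wiener–Hopf factors of a random walk, *Stoch. Proc. Appl.*, 5, 27–37.
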